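\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Sharp dimension-free Bernstein-type inequalities\\for self-normalised martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a time-uniform Bernstein-type inequality for self-normalised Hilbert-valued martingales with bounded increments. For every regulariser $\rho>0$, the radius at failure probability $2e^{-y}$ is $\sqrt{2(\gamma+y)}+y/(3\sqrt\rho)$ plus a remainder of order $\sqrt{(y+\log\log\gamma)/\rho}$, where $\gamma$ is the information gain of the predictable quadratic variation. The best earlier radii contain either $\gamma/\sqrt\rho$ or the product $\sqrt{\gamma y}$. We show that the leading constants are optimal and that the iterated logarithm is necessary, and we find the exact worst-case large-deviation exponent. Applications include confidence sequences for regression and a Bennett inequality for the norm of a martingale.
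\end{abstract}

\section{Introduction}

Throughout, $\cH$ is a separable real Hilbert space with identity $I$, and $\norm{x}_A=\ip{x}{Ax}^{1/2}$ for a positive operator $A$. We are given a filtration $(\cF_n)_{n\ge0}$ and an adapted $\cH$-valued sequence $(\xi_n)_{n\ge1}$ such that, almost surely,
\[
  \E[\xi_n\mid\cF_{n-1}]=0,\qquad \norm{\xi_n}\le1,\qquad \E[\xi_n\otimes\xi_n\mid\cF_{n-1}]\preceq\Sigma_n,
\]
where the $\Sigma_n$ are predictable positive trace-class operators. Put
\[
  M_n=\sum_{j=1}^n\xi_j,\qquad Q_n=\sum_{j=1}^n\Sigma_j,\qquad Z_n(\rho)=\norm{(Q_n+\rho I)^{-\frac12}M_n},\quad\rho>0.
\]
When $\Sigma_n$ equals the conditional covariance, $Q_n$ is the predictable quadratic variation. \citet{akhavan} bound $Z_n(\rho)$ for \emph{martingale transforms}. These are the case $\xi_n=Y_nX_n$, with $Y_n$ a centred scalar in $[-1,1]$, $X_n$ a predictable vector in the unit ball, and $\Sigma_n$ the conditional covariance.

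In this paper, we determine how large $Z_n(\rho)$ can be. Our upper bounds hold in the general setting, and martingale transforms already show that they are sharp.

\section{Concentration results}

Write $\gamma(A)=\frac12\log\det(I+A)$ for the information gain of a positive trace-class operator $A$, with $\det$ the Fredholm determinant, and let
\[
  \gamma_n(\rho)=\gamma(\rho^{-1}Q_n),\qquad \iota(t)=1+\log\log(e+t).
\]
We omit the argument $\rho$ when it is fixed. Our main result is the following.

\begin{theorem}[Fixed $\rho$ result]\label{thm:main}
For all $\rho>0$ and $y>0$,
\[
  \bP\bigg\{\exists n\colon Z_n(\rho)>\sqrt{2(\gamma_n+y)}+\frac{y}{3\sqrt\rho}+6\sqrt{\frac{y+\iota(\gamma_n)}{\rho}}\bigg\}\le2e^{-y}.
\]
\end{theorem}

The first term is the classical sub-Gaussian radius, and the second comes from the scalar Bernstein inequality. No term is linear in the gain, so $\rho$ need not be tuned to obtain a radius of order $\sqrt{\gamma_n}$. If $\rho$ is nevertheless chosen from the data, the next corollary applies. Let $R(\rho,\gamma_n,y)$ denote the radius in Theorem~\ref{thm:main}, and $\zeta$ the Riemann zeta function.

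\begin{corollary}[Adaptive result]\label{cor:adaptive}
Fix $\omega>1$ and $y>0$, and set $y_\rho=y+\omega\log(1+\log_\omega\rho)$. With probability at least $1-2\zeta(\omega)e^{-y}$, we have $Z_n(\rho)\le R(\rho/\omega,\omega\gamma_n(\rho),y_\rho)$ for all $n$ and all $\rho\ge1$. Consequently,
\[
  \limsup_{\rho\to\infty}\ \sup_n\frac{Z_n(\rho)}{\sqrt{2(\gamma_n(\rho)+\log\log\rho)}}\le1\quad\text{a.s.}
\]
\end{corollary}

When a level for the gain is fixed in advance, in the manner of \citet{freedman}, the remainder is smaller.

\begin{theorem}[Bounded gain]\label{thm:freedman}
For all $\rho,\Gamma,y>0$,
\[
  \bP\bigg\{\exists n\colon\gamma_n\le\Gamma\ \text{ and }\ Z_n(\rho)>\sqrt{2\big(\Gamma+y+\sqrt{\Gamma y/\rho}\big)}+\frac{y}{3\sqrt\rho}\bigg\}\le e^{-y}.
\]
\end{theorem}

We turn to optimality. Let $\mathsf p(\rho,\Gamma,z)$ be the supremum of $\bP\{\exists n\colon\gamma_n(\rho)\le\Gamma,\ Z_n(\rho)>z\}$ over all processes satisfying our assumptions, and let $h(x)=(1+x)\log(1+x)-x$ be the Bennett function. When $\Gamma$ and $z^2$ are proportional to $\rho$, both Gaussian and Poisson effects matter, and the exponent of $\mathsf p$ can be computed exactly.

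\begin{theorem}[Exact exponent]\label{thm:exponent}
For all $u>w>0$,
\[
  \lim_{\rho\to\infty}-\frac1\rho\log\mathsf p\big(\rho,\tfrac12\rho w^2,u\sqrt\rho\big)=J(u,w):=\inf_{v>0}\,v\,h\bigg(\frac{u\sqrt{1+v}-w}{v}\bigg).
\]
The limit is the same if the supremum is restricted to martingale transforms.
\end{theorem}

\begin{corollary}[Optimal constants]\label{cor:constants}
Let $a_1,a_2,a_3,C\ge0$ be constants such that, for all $\rho,\Gamma,y>0$,
\[
  \mathsf p\big(\rho,\Gamma,\sqrt{a_1\Gamma+a_2y}+a_3y/\sqrt\rho+\Delta(\rho,\Gamma,y)\big)\le Ce^{-y},
\]
where $\Delta=o(\sqrt\rho)$ whenever $\rho\to\infty$ with $\Gamma/\rho$ and $y/\rho$ fixed. Then $a_1\ge2$ and $a_2\ge2$. If $a_1=a_2=2$, then $a_3\ge1/3$.
\end{corollary}

Theorems~\ref{thm:main} and~\ref{thm:freedman} have this form, with $(a_1,a_2,a_3)=(2,2,1/3)$. One would like to drop the remainder and have the time-uniform radius $\sqrt{2(\gamma_n+y)}+y/(3\sqrt\rho)$. That statement is false, and it stays false with any function of $y$ and $\rho$ in place of the second term.

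\begin{theorem}[Iterated logarithm]\label{thm:lil}
Fix $\rho>0$. Almost surely on $\{\gamma_n\to\infty\}$,
\[
  \limsup_{n\to\infty}\frac{Z_n(\rho)-\sqrt{2\gamma_n}}{\sqrt{\log\log\gamma_n}}\le\frac{1}{\sqrt{2\rho}}.
\]
There is a martingale transform for which $\gamma_n\to\infty$ and equality holds almost surely.
\end{theorem}

Thus the order $\sqrt{\iota(\gamma_n)/\rho}$ in Theorem~\ref{thm:main} is correct. We have not optimised the factor $6$ or the prefactor $2$. The term $\sqrt{\Gamma y/\rho}$ in Theorem~\ref{thm:freedman} cannot be deleted either; see Appendix~\ref{app:lil}.

\subsection{Proof overview}

All the upper bounds come from a constrained version of the variational formula
\[
  \tfrac12Z_n(\rho)^2=\sup_{\theta\in\cH}\big\{\ip{\theta}{M_n}-\tfrac12\norm{\theta}_{Q_n+\rho I}^2\big\}.
\]
Let $\psi(x)=e^x-1-x$ and $\phi(x)=2\psi(x)/x^2$, with $\phi(0)=1$.

\begin{theorem}[Constrained potential]\label{thm:super}
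Let $\rho,\lambda,\eta>0$ and $\kappa=1/((1+\eta)\phi(\lambda))$. Then
\[
  L_n=\exp\bigg\{\sup_{\norm{\theta}\le\lambda}\Big(\ip{\theta}{M_n}-\frac{1}{2\kappa}\norm{\theta}^2_{Q_n+\rho I}\Big)-\kappa\Big(1+\frac{1}{4\eta\rho}\Big)\gamma_n(\rho)\bigg\}
\]
is a nonnegative supermartingale with $L_0=1$.
\end{theorem}

A new increment raises the supremum by at most $(p+q)\wedge\lambda$, where $p$ is linear and $q$ is quadratic in $\xi_n$. The term $p$ is centred, and the growth of $Q_n$ inside the supremum pays for its variance. The gain therefore has to pay only for $q$, which carries a factor $\kappa$. Where the constraint is inactive, $\log L_n$ is roughly $\kappa(Z_n^2/2-\gamma_n)$. Heavy tails force $\kappa$ to be small, but this inflates only $y$ and not $\gamma_n$.

Theorem~\ref{thm:freedman} follows from a single choice of parameters in a variant of this potential. For Theorem~\ref{thm:main}, a union bound over all scales of $\gamma_n$ would spoil the leading term. We instead let the parameters move with $\gamma_n$ and control the resulting drift, using a union bound only once the gain is large.

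The lower bound in Theorem~\ref{thm:exponent} has two phases. Orthogonal increments first bring $Z_n$ close to $\sqrt{2\Gamma}$ with probability one. A Poisson excursion in the direction of $M_n$ then supplies the rest.

\subsection{Comparison of concentration results to earlier results}

For martingale transforms and $\rho\ge1$, \citet{akhavan} obtain the radius
\[
  \sqrt\rho+\frac{78\gamma(\rho^{-1}V_n)+4y}{\sqrt\rho}+\sqrt{18\gamma(\rho^{-1}V_n)+6y},\qquad V_n=\sum_{j=1}^nX_j\otimes X_j\succeq Q_n.
\]
The closest and strongest earlier result is due to \citet{janz}, who treats general bounded increments and all $\rho>0$. He shows that $\exp\{\rho h(Z_n/\sqrt\rho)-\gamma_n\}$ is a supermartingale. At failure probability $e^{-y}$, this gives the time-uniform Bennett radius $\sqrt\rho\,h^{-1}((\gamma_n+y)/\rho)$ and its Bernstein relaxation
\begin{equation}\label{eq:janz}
  \sqrt{2(\gamma_n+y)}+\frac{\gamma_n+y}{3\sqrt\rho}.
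\end{equation}
For fixed $\rho$ and $y$, these grow as $\gamma_n/\log\gamma_n$ and $\gamma_n$ respectively, whereas the radius of Theorem~\ref{thm:main} is $(1+o(1))\sqrt{2\gamma_n}$. The radius of Theorem~\ref{thm:freedman} is at most
\[
  \sqrt{2(\Gamma+y)}+\frac{y/3+\sqrt{(\Gamma\wedge y)/2}}{\sqrt\rho}.
\]
Once $\Gamma>9/2$, this is below the value of \eqref{eq:janz} at $\gamma_n=\Gamma$, for every $\rho$ and $y$. When the gain is small, Janz's bounds can be the better ones.

In the scaling of Theorem~\ref{thm:exponent}, his inequality gives the exponent $h(u)-w^2/2$, which is negative for $u$ near $w$. The true exponent is positive for every $u>w$, by Theorem~\ref{thm:freedman}. His regularised law of the iterated logarithm assumes $\gamma_n(\rho)=o(\rho)$ along the chosen regularisers, and Corollary~\ref{cor:adaptive} removes that assumption.

The inequalities of \citet{zhou}, \citet{metelli} and \citet{martinez} concern martingale transforms and have no term linear in the gain. Their leading terms, however, are of order $\sqrt{\gamma y}$ rather than $\sqrt{\gamma+y}$, for their respective notions of gain $\gamma$.

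\subsection{Related work}

The sub-Gaussian radius $\sqrt{2(\gamma_n+y)}$ comes from the method of mixtures \citep{pena,abbasi11,abbasi13}. Finite-dimensional Bernstein versions were obtained by mixing \citep{faury}, covering \citep{whitehouse} and variational arguments \citep{ziemann,chugg}.

Our proof uses several existing ideas. Working directly with a potential of the norm follows \citet{pinelis} and \citet{janz}, and the one-step expansion of $Z_n^2$ appears in \citet{dani}. Cancelling the variance of the linear term against the growth of the normaliser is familiar from online least squares \citep{vovk,azoury}; \citet{jun} use it for confidence sets, and \citet{chen} discuss the link between regret and self-normalisation. Lowering a parameter over time through Jensen's inequality is standard for exponential weights \citep{cesa}. We absorb the resulting drift as for the almost supermartingales of \citet{robbins}. The union bound over epochs is the stitching method described by \citet{howard}.

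\section{Applications to regression and martingale norms}

\subsection{Anytime confidence sequences under adaptive design}

Let $(X_n)$ be predictable with $\norm{X_n}\le1$, and suppose that we observe $Y_n=\ip{f^\star}{X_n}+\epsilon_n$. Assume that the noise is adapted and conditionally centred, with $|\epsilon_n|\le1$ and conditional variance at most $\sigma^2>0$. The ridge estimator is $\hat f_n=(V_n+\rho I)^{-1}\sum_{j\le n}Y_jX_j$.

\begin{corollary}[Ridge confidence sequence]
Let $\rho,y>0$ and $g_n=\gamma(\rho^{-1}V_n)$. With probability at least $1-2e^{-y}$, for all $n$,
\[
  \norm{\hat f_n-f^\star}_{V_n+\rho I}\le\sigma\sqrt{2(g_n+y)}+\frac{y/3+6\sqrt{y+\iota(g_n)}}{\sqrt\rho}+\sqrt\rho\,\norm{f^\star}.
\]
\end{corollary}

\begin{proof}
With $\xi_n=\epsilon_nX_n$, we have $\hat f_n-f^\star=(V_n+\rho I)^{-1}(M_n-\rho f^\star)$. Apply Theorem~\ref{thm:main} with $\Sigma_n=\sigma^2X_n\otimes X_n$ and regulariser $\sigma^2\rho$.
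\end{proof}

The leading term is the one obtained under Gaussian noise of variance $\sigma^2$. Using \eqref{eq:janz} would add $g_n/(3\sqrt\rho)$, which does not shrink with $\sigma$.

For logistic regression, suppose instead that $Y_n\in[0,1]$ has conditional mean $\mu_n=1/(1+e^{-\ip{f^\star}{X_n}})$. We may take $\xi_n=(Y_n-\mu_n)X_n$ and $\Sigma_n=\mu_n(1-\mu_n)X_n\otimes X_n$. At $f^\star$, the cumulative logistic loss $\mathcal L_n$ with penalty $\rho\norm{f}^2/2$ has gradient $\rho f^\star-M_n$ and Hessian $Q_n+\rho I$. Hence, with probability at least $1-2e^{-y}$, for all $n$,
\[
  \norm{\nabla^2\mathcal L_n(f^\star)^{-\frac12}\nabla\mathcal L_n(f^\star)}\le R(\rho,\gamma_n,y)+\sqrt\rho\,\norm{f^\star}.
\]
Since $\rho$ can be held constant, the norm of $f^\star$ does not multiply $\sqrt{\gamma_n}$.

\subsection{A Bennett inequality for the norm}

\begin{corollary}[Norm bound]
Let $S,v,x>0$ and $\bar v=(\sqrt v+\frac12)^2$. Then
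\[
  \bP\big\{\exists n\colon\tr Q_n\le S,\ \norm{Q_n}_{\mathrm{op}}\le v,\ \norm{M_n}\ge\sqrt S+x\big\}\le\exp\{-\bar v\,h(x/\bar v)\}.
\]
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:super} with $\lambda=\log(1+x/\bar v)$, $\eta=1/(2\sqrt v)$ and $\rho=\kappa\sqrt S/\lambda$. On the event in question, $\gamma_n\le S/(2\rho)$, and the choice $\theta=\lambda M_n/\norm{M_n}$ gives
\[
  \log L_n\ge\lambda(\sqrt S+x)-\frac{\lambda^2(v+\rho)}{2\kappa}-\Big(1+\frac1{4\eta\rho}\Big)\frac{\kappa S}{2\rho}
  =\lambda x-\psi(\lambda)(1+\eta)\Big(v+\frac1{4\eta}\Big).
\]
The right-hand side is $\lambda x-\bar v\psi(\lambda)=\bar vh(x/\bar v)$. Apply Ville's inequality.
\end{proof}

This is a martingale counterpart, for Hilbert norms, of the inequality of \citet{bousquet} for independent sums. The variance parameter there is $v+2\E\norm{M_n}$, whereas $\bar v$ does not grow with the size of the norm. \citet{janz} also derives a norm bound in terms of the trace and operator norm of $Q_n$.

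\begin{thebibliography}{99}\small
\bibitem[Abbasi-Yadkori(2013)]{abbasi13} Y.~Abbasi-Yadkori. \emph{Online Learning for Linearly Parametrized Control Problems}. PhD thesis, University of Alberta, 2013.
\bibitem[Abbasi-Yadkori et~al.(2011)]{abbasi11} Y.~Abbasi-Yadkori, D.~P\'al and C.~Szepesv\'ari. Improved algorithms for linear stochastic bandits. \emph{NeurIPS}, 2011.
\bibitem[Akhavan et~al.(2025)]{akhavan} A.~Akhavan, A.~Shidani, A.~Ayoub and D.~Janz. A dimension-free Bernstein-type inequality for self-normalised martingales. arXiv:2507.20982, 2025.
\bibitem[Azoury and Warmuth(2001)]{azoury} K.~Azoury and M.~Warmuth. Relative loss bounds for on-line density estimation with the exponential family of distributions. \emph{Machine Learning}, 43, 2001.
\bibitem[Bousquet(2002)]{bousquet} O.~Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{Comptes Rendus Math\'ematique}, 334, 2002.
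\bibitem[Cesa-Bianchi and Lugosi(2006)]{cesa} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem[Chen et~al.(2026)]{chen} F.~Chen, J.~Qian, A.~Rakhlin and N.~Zhivotovskiy. Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628, 2026.
\bibitem[Chugg and Ramdas(2025)]{chugg} B.~Chugg and A.~Ramdas. A variational approach to dimension-free self-normalized concentration. arXiv:2508.06483, 2025.
\bibitem[Dani et~al.(2008)]{dani} V.~Dani, T.~Hayes and S.~Kakade. Stochastic linear optimization under bandit feedback. \emph{COLT}, 2008.
\bibitem[de~la Pe\~na et~al.(2004)]{pena} V.~de~la Pe\~na, M.~Klass and T.~L.~Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. \emph{Annals of Probability}, 32, 2004.
\bibitem[Faury et~al.(2020)]{faury} L.~Faury, M.~Abeille, C.~Calauz\`enes and O.~Fercoq. Improved optimistic algorithms for logistic bandits. \emph{ICML}, 2020.
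\bibitem[Freedman(1975)]{freedman} D.~Freedman. On tail probabilities for martingales. \emph{Annals of Probability}, 3, 1975.
\bibitem[Howard et~al.(2021)]{howard} S.~Howard, A.~Ramdas, J.~McAuliffe and J.~Sekhon. Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Annals of Statistics}, 49, 2021.
\bibitem[Janz(2026)]{janz} D.~Janz. Self-normalised Bennett inequalities for Hilbert-valued martingales. arXiv:2608.15874, 2026.
\bibitem[Jun and Kim(2024)]{jun} K.-S.~Jun and J.~Kim. Noise-adaptive confidence sets for linear bandits and application to Bayesian optimization. arXiv:2402.07341, 2024.
\bibitem[Kolmogorov(1929)]{kolmogorov} A.~Kolmogorov. \"Uber das Gesetz des iterierten Logarithmus. \emph{Mathematische Annalen}, 101, 1929.
\bibitem[Martinez-Taboada et~al.(2026)]{martinez} D.~Martinez-Taboada, T.~Gonz\'alez and A.~Ramdas. Vector-valued self-normalized concentration inequalities beyond sub-Gaussianity. \emph{ALT}, 2026.
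\bibitem[Metelli et~al.(2025)]{metelli} A.~M.~Metelli, S.~Drago and M.~Mussi. Generalized kernelized bandits: a novel self-normalized Bernstein-like dimension-free inequality and regret bounds. arXiv:2508.01681, 2025.
\bibitem[Pinelis(1994)]{pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Annals of Probability}, 22, 1994.
\bibitem[Robbins and Siegmund(1971)]{robbins} H.~Robbins and D.~Siegmund. A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}, 1971.
\bibitem[Vovk(2001)]{vovk} V.~Vovk. Competitive on-line statistics. \emph{International Statistical Review}, 69, 2001.
\bibitem[Whitehouse et~al.(2023)]{whitehouse} J.~Whitehouse, Z.~S.~Wu and A.~Ramdas. Time-uniform self-normalized concentration for vector-valued processes. arXiv:2310.09100, 2023.
\bibitem[Zhou et~al.(2021)]{zhou} D.~Zhou, Q.~Gu and C.~Szepesv\'ari. Nearly minimax optimal reinforcement learning for linear mixture Markov decision processes. \emph{COLT}, 2021.
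\bibitem[Ziemann(2025)]{ziemann} I.~Ziemann. A vector Bernstein inequality for self-normalized martingales. \emph{TMLR}, 2025.
\end{thebibliography}

\appendix

\section{One-step inequality (proofs of Theorems~\ref{thm:super} and~\ref{thm:freedman})}

Fix $\rho>0$, and write $b=\rho^{-1/2}$ and $H_n=Q_n+\rho I$, so that $\norm{\xi_n}_{H_n^{-1}}\le b$. Both $H_n$ and $\gamma_n$ are $\cF_{n-1}$-measurable. We use Ville's inequality throughout: a nonnegative supermartingale with constant initial value $N_0$ ever reaches $x>0$ with probability at most $N_0/x$.

The function $\phi(x)=2\int_0^1(1-s)e^{sx}\,ds$ is increasing on $\mathbb R$, and its power series gives $\phi(x)\le1/(1-x/3)$ for $0\le x<3$.

\begin{definition}
A triple $(\kappa,\lambda,c)$ of positive numbers is \emph{admissible} if
\[
  e^{(p+q)\wedge\lambda}\le1+p+\frac{p^2}{2\kappa}+cq\qquad\text{for all $p\le\lambda$ and $0\le q\le\kappa b^2/2$.}
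\]
\end{definition}

\begin{lemma}[Admissible triples]\label{lem:scalar}
The triple $(\kappa,\lambda,c)$ is admissible in each of the following cases.
\begin{enumerate}
\item[(i)] For some $\eta>0$, we have $\kappa(1+\eta)\phi(\lambda)\le1$ and $c=1+b^2/(4\eta)$.
\item[(ii)] For some $\alpha,\alpha'>1$ with $1/\alpha+1/\alpha'=1$, we have $\kappa\alpha\phi(\alpha\lambda)\le1$ and $c=1+\frac14\alpha'\kappa b^2\phi(\alpha'\kappa b^2/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every real $x$, we have $e^{x\wedge\lambda}\le1+x+\phi(\lambda)x^2/2$. For $x\le\lambda$, this is the monotonicity of $\phi$. For $x>\lambda$, it holds because the right-hand side increases on $[\lambda,\infty)$. Take $x=p+q$, and note that
\[
  \frac{\phi(\lambda)}2(p+q)^2\le\frac{(1+\eta)\phi(\lambda)}{2}\Big(p^2+\frac{q^2}{\eta}\Big)\le\frac{p^2}{2\kappa}+\frac{b^2}{4\eta}\,q.
\]
(ii) By convexity of the exponential,
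\[
  e^{p+q}\le\frac{e^{\alpha p}}{\alpha}+\frac{e^{\alpha'q}}{\alpha'}\le1+p+q+\frac\alpha2\phi(\alpha\lambda)p^2+\frac{\alpha'}2\phi(\alpha'\kappa b^2/2)q^2.
\]
Now use $q^2\le\kappa b^2q/2$.
\end{proof}

\begin{lemma}[One step]\label{lem:step}
Fix $n\ge1$ and an $\cF_{n-1}$-measurable admissible triple $(\kappa,\lambda,c)$. Let $\Theta$ be either $\{\theta\colon\norm{\theta}\le\lambda\}$ or $\{\theta\colon\norm{\theta}_{H_n}\le\lambda/b\}$, and put $\Phi(m,A)=\sup_{\theta\in\Theta}\{\ip{\theta}{m}-\norm{\theta}_A^2/(2\kappa)\}$. Then
\[
  \E\big[e^{\Phi(M_n,H_n)}\mid\cF_{n-1}\big]\le\exp\{\Phi(M_{n-1},H_{n-1})+\kappa c(\gamma_n-\gamma_{n-1})\}.
\]
\end{lemma}

\begin{proof}
Write $\Phi_0=\Phi(M_{n-1},H_n)$. This supremum is attained at the projection $\theta_0$ of $\kappa H_n^{-1}M_{n-1}$ onto $\Theta$ in the norm $\norm{\cdot}_{H_n}$, and $\theta_0$ is $\cF_{n-1}$-measurable. By first-order optimality, every $\theta\in\Theta$ satisfies
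\[
  \ip{\theta}{M_{n-1}}-\frac{\norm{\theta}_{H_n}^2}{2\kappa}\le\Phi_0-\frac{\norm{\theta-\theta_0}_{H_n}^2}{2\kappa}.
\]
Add $\ip{\theta}{\xi_n}=\ip{\theta_0}{\xi_n}+\ip{\theta-\theta_0}{\xi_n}$ to both sides and maximise over $\theta$. This gives
\[
  \Phi(M_n,H_n)\le\Phi_0+p+q,\qquad p=\ip{\theta_0}{\xi_n},\qquad q=\frac\kappa2\norm{\xi_n}_{H_n^{-1}}^2\le\frac{\kappa b^2}2.
\]
For either choice of $\Theta$, we have $|\ip{\theta}{\xi_n}|\le\lambda$ on $\Theta$. Hence $|p|\le\lambda$ and $\Phi(M_n,H_n)\le\Phi_0+\lambda$. Admissibility, $\E[p\mid\cF_{n-1}]=0$ and $1+x\le e^x$ now yield
\[
  \E\big[e^{\Phi(M_n,H_n)}\mid\cF_{n-1}\big]\le\exp\Big\{\Phi_0+\frac{\norm{\theta_0}_{\Sigma_n}^2}{2\kappa}+\frac{\kappa c}2\tr(H_n^{-1}\Sigma_n)\Big\}.
\]
The first two terms in the exponent sum to $\ip{\theta_0}{M_{n-1}}-\norm{\theta_0}_{H_{n-1}}^2/(2\kappa)$, which is at most $\Phi(M_{n-1},H_{n-1})$. For the third, differentiating the log-determinant gives
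\[
  2(\gamma_n-\gamma_{n-1})=\int_0^1\tr\big((H_{n-1}+s\Sigma_n)^{-1}\Sigma_n\big)\,ds\ge\tr(H_n^{-1}\Sigma_n).\qedhere
\]
\end{proof}

Theorem~\ref{thm:super} is Lemma~\ref{lem:step} with the first choice of $\Theta$ and the triple from Lemma~\ref{lem:scalar}(i).

For the second choice, define, for $r>0$ and $z\ge0$, the Huber function
\[
  \Psi_r(z)=\max_{0\le x\le r}\Big(xz-\frac{x^2}2\Big)=\int_0^r(z-x)_+\,dx.
\]
It equals $z^2/2$ for $z\le r$ and $rz-r^2/2$ for $z\ge r$. Take $\lambda=\kappa br$. Then $\Phi(M_n,H_n)=\kappa\Psi_r(Z_n)$, and $\Phi(M_{n-1},H_{n-1})\le\kappa\Psi_r(Z_{n-1})$ because $H_{n-1}\preceq H_n$. So, whenever $\kappa,r,c$ are $\cF_{n-1}$-measurable and $(\kappa,\kappa br,c)$ is admissible,
\begin{equation}\label{eq:huber}
  \E\big[e^{\kappa\Psi_r(Z_n)}\mid\cF_{n-1}\big]\le\exp\{\kappa\Psi_r(Z_{n-1})+\kappa c(\gamma_n-\gamma_{n-1})\}.
\end{equation}
If the parameters are constant, $\exp\{\kappa\Psi_r(Z_n)-\kappa c\gamma_n\}$ is a supermartingale starting at one. Thus, for any $\ell>0$, with probability at least $1-e^{-\ell}$,
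\begin{equation}\label{eq:line}
  Z_n\le\frac x2+\frac{c\gamma_n+\ell/\kappa}{x}\qquad\text{for all $n$ and all $x\in(0,r]$.}
\end{equation}

For any $r,\eta>0$, the choice
\begin{equation}\label{eq:triple}
  \frac1\kappa=1+\eta+\frac{br}3,\qquad c=1+\frac{b^2}{4\eta}
\end{equation}
makes $(\kappa,\kappa br,c)$ admissible. Indeed, $\lambda=\kappa br$ satisfies $1-\lambda/3=\kappa(1+\eta)>0$, so Lemma~\ref{lem:scalar}(i) applies.

\begin{proof}[Proof of Theorem~\ref{thm:freedman}]
Use \eqref{eq:triple} with $\eta=\frac b2\sqrt{\Gamma/y}$ and $r^2=2(\Gamma+y+b\sqrt{\Gamma y})$. Then $c\Gamma+(1+\eta)y=r^2/2$. Whenever $\gamma_n\le\Gamma$, inequality \eqref{eq:line} with $\ell=y$ and $x=r$ gives $Z_n\le r+by/3$.
\end{proof}

\section{Time-uniform bound (proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:adaptive})}

Write $x_n=\sqrt{2\gamma_n}$. We treat small and large values of $x_n$ separately.

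\begin{lemma}[Small gain]\label{lem:small}
Let $y\ge\log2$ and $K>0$. With probability at least $1-(2-\frac1{1+K})e^{-y}$, every $n$ with $x_n\le(b+b^{-1})(e^K-1)$ satisfies
\[
  Z_n\le\sqrt{2(\gamma_n+y)}+b\big(y/3+\sqrt y+2+2\log(1+K)\big).
\]
\end{lemma}

\begin{proof}
Put $\beta=b(\frac13+\frac1{2\sqrt y})$, and note that $\beta\le b$. For $t\ge0$, define the increasing functions
\begin{align*}
  s(t)&=\sqrt{2(t+y)},& r(t)&=s(t)+b(\tfrac12\sqrt y+2),& D(t)&=1+\beta r(t),\\
  G(t)&=t+\tfrac12b\sqrt y\,(s(t)-s(0)),& T(t)&=\log\frac{D(t)}{D(0)},& \ell(t)&=y+2\log(1+T(t)).
\end{align*}
In this proof, a subscript $n$ on any of these denotes evaluation at $t=\gamma_n$, so the resulting sequences are predictable. We have
\begin{equation}\label{eq:T}
  e^{T(t)}-1=\frac{s(t)-s(0)}{\beta^{-1}+r(0)}\le\frac{\sqrt{2t}}{b^{-1}+b}.
\end{equation}
In particular, $\ell-y\le2T\le2bs$, and therefore
\begin{equation}\label{eq:slack}
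  G+\ell\le\frac{s^2}2+bs\Big(\frac{\sqrt y}2+2\Big)\le\frac{r^2}2.
\end{equation}
Define
\[
  F_n=\frac{\Psi_{r_n}(Z_n)-G_n}{D_n},\qquad\tau=\inf\{n\colon F_n\ge\ell_n\},
\]
so that $F_0=0$. If $F_n<\ell_n$, then \eqref{eq:slack} gives $r_nZ_n-r_n^2/2\le G_n+\ell_n+\beta r_n\ell_n\le r_n^2/2+\beta r_n\ell_n$. Hence
\begin{equation}\label{eq:boundary}
  Z_n\le r_n+\beta\ell_n\qquad\text{for all $n<\tau$.}
\end{equation}

We claim that, on $\{\tau\ge n\}$,
\begin{equation}\label{eq:drift}
  \E[e^{F_n}\mid\cF_{n-1}]\le e^{F_{n-1}}+T_n-T_{n-1}.
\end{equation}
Apply \eqref{eq:huber} with the triple \eqref{eq:triple}, taking $r=r_n$ and $\eta=br_n/(2\sqrt y)$. Then $1/\kappa=D_n$ and $c=1+b\sqrt y/(2r_n)\le G'(\gamma_n)$. Since $G$ is concave, $c(\gamma_n-\gamma_{n-1})\le G_n-G_{n-1}$. It follows that
\[
  \E[e^{F_n}\mid\cF_{n-1}]\le e^{\tilde F},\qquad\tilde F=\frac{\Psi_{r_n}(Z_{n-1})-G_{n-1}}{D_n}.
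\]
There are two cases.

If $Z_{n-1}\le r_{n-1}$, then $\tilde F=aF_{n-1}$ with $a=D_{n-1}/D_n\in(0,1]$. By convexity,
\[
  e^{\tilde F}\le ae^{F_{n-1}}+1-a\le e^{F_{n-1}}+\log(1/a),
\]
which gives \eqref{eq:drift}.

If instead $\delta:=Z_{n-1}-r_{n-1}>0$, then \eqref{eq:slack} and $F_{n-1}<\ell_{n-1}$ give
\[
  (1+\beta r_{n-1})F_{n-1}=r_{n-1}\delta+\tfrac12r_{n-1}^2-G_{n-1}\ge r_{n-1}\delta+F_{n-1},
\]
so $\delta\le\beta F_{n-1}$. By the integral formula for $\Psi$,
\[
  \Psi_{r_n}(Z_{n-1})-\Psi_{r_{n-1}}(Z_{n-1})\le(r_n-r_{n-1})\delta\le(D_n-D_{n-1})F_{n-1}.
\]
Thus $\tilde F\le F_{n-1}$, and \eqref{eq:drift} holds in this case too.

Now consider the nonnegative process
\[
  N_n=\mathbf 1\{T_n\le K\}\bigg[e^{F_n-\ell_n}+e^{-y}\Big(\frac1{1+T_n}-\frac1{1+K}\Big)\bigg].
\]
The indicator is predictable and nonincreasing, and $e^{-\ell_n}=e^{-y}(1+T_n)^{-2}\le e^{-\ell_{n-1}}$. Moreover,
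\[
  \frac{T_n-T_{n-1}}{(1+T_n)^2}\le\frac1{1+T_{n-1}}-\frac1{1+T_n}.
\]
Together with \eqref{eq:drift}, these facts show that $N_{n\wedge\tau}$ is a supermartingale. Its initial value is $(2-\frac1{1+K})e^{-y}$, and $N_\tau\ge1$ on $\{\tau<\infty,\,T_\tau\le K\}$. So, outside an event of probability at most $N_0$, every $n$ with $T_n\le K$ satisfies $n<\tau$.

By \eqref{eq:T}, this covers every $n$ in the statement. For such $n$, we have $\beta\ell_n\le b(y/3+\sqrt y/2+2\log(1+K))$, and \eqref{eq:boundary} completes the proof.
\end{proof}

\begin{lemma}[Large gain]\label{lem:large}
Let $r,\ell,\lambda>0$, and let $\alpha,\alpha'>1$ satisfy $1/\alpha+1/\alpha'=1$. Suppose that $2e^{\alpha\lambda}\le\alpha\lambda br$. With probability at least $1-e^{-\ell}$, every $n$ with $0<x_n\le r$ satisfies
\[
  Z_n\le x_n+b\bigg[\frac{\alpha'\lambda}{8}\,\phi\Big(\frac{\alpha'\lambda b}{2r}\Big)+\frac{\ell}{\lambda}\cdot\frac r{x_n}\bigg].
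\]
\end{lemma}

\begin{proof}
Let $\kappa=\lambda/(br)$. Since $\phi(z)\le2e^z/z^2$ for $z>0$, the hypothesis gives $\kappa\alpha\phi(\alpha\lambda)\le1$. Take $c$ from Lemma~\ref{lem:scalar}(ii). With $x=x_n$, inequality \eqref{eq:line} reads $Z_n\le x_n+(c-1)x_n/2+\ell/(\kappa x_n)$. Substitute the values of $c$ and $\kappa$, and use $x_n\le r$ in the middle term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $y\ge\log2$, since otherwise $2e^{-y}>1$. Let $K=\lceil4+2\sqrt y\rceil$ and $r_k=(b+b^{-1})e^k$.

Lemma~\ref{lem:small} covers all $n$ with $x_n\le r_{K-1}$. Since $\log(1+K)\le\log6+\sqrt y/3$, Cauchy--Schwarz gives
\[
  \sqrt y+2+2\log(1+K)\le\tfrac53\sqrt y+5.6\le6\sqrt{y+1}\le6\sqrt{y+\iota(\gamma_n)}.
\]
This is the required bound for those $n$.

For each $k\ge K$, apply Lemma~\ref{lem:large} with $r=r_k$, $\ell=\ell_k:=y+2\log(k+2)$, $\lambda=\sqrt{\ell_k}$ and $\alpha=\alpha'=2$. To check its hypothesis, note that
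\[
  k^2-4y=(k-2\sqrt y)(k+2\sqrt y)\ge4k\ge8\log(k+2).
\]
Hence $1\le\lambda\le k/2$, and $e^{2\lambda}\le e^k\le\lambda br_k$.

The argument of $\phi$ in the lemma is at most $ke^{-k}/2\le1$, and $\phi(1)\le3/2$. If $r_{k-1}<x_n\le r_k$, we therefore have $Z_n\le x_n+(\frac38+e)b\sqrt{\ell_k}$. For such $n$, also $x_n>2e^{k-1}$, so $\log\gamma_n\ge2k-2\ge k+2$ and $\ell_k\le y+2\iota(\gamma_n)$. As $(\frac38+e)\sqrt2<6$, we obtain
\[
  Z_n\le\sqrt{2\gamma_n}+6b\sqrt{y+\iota(\gamma_n)}.
\]
The total failure probability is at most
\[
  \Big(2-\frac1{1+K}\Big)e^{-y}+e^{-y}\sum_{k\ge K}\frac1{(k+2)^2}\le2e^{-y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adaptive}]
For each integer $k\ge0$, apply Theorem~\ref{thm:main} with regulariser $\omega^k$ and level $y+\omega\log(k+1)$, and take a union bound. If $\omega^k\le\rho<\omega^{k+1}$, then $Z_n(\rho)\le Z_n(\omega^k)$. Also $\gamma_n(\omega^k)\le\omega\gamma_n(\rho)$, because $\log(1+\omega x)\le\omega\log(1+x)$. The first claim follows from the monotonicity of $R$ in each argument.

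Since $\iota(t)\le1+t$, the last two terms of the radius are $o(\sqrt{\gamma_n(\rho)+\log\log\rho})$ as $\rho\to\infty$, uniformly in $n$. On the same event, the limit superior is thus at most $\sqrt\omega$. Let $y\to\infty$ and then $\omega\downarrow1$.
\end{proof}

\section{Exact exponent (proofs of Theorem~\ref{thm:exponent} and Corollary~\ref{cor:constants})}

Write $J=J(u,w)$. Choosing $v=u^2/w^2-1$ in the infimum, and using $h(x)\le x^2/2$, gives
\begin{equation}\label{eq:J}
  J(w\sqrt{1+v},w)\le vh(w)\le\tfrac12(u^2-w^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
\emph{Lower bound on the probability.} Fix $v>0$, take $\rho$ large, and set $N=\lfloor\rho^2w^2-\rho\log(1+v)\rfloor$. Then $\sqrt N=\rho w+O(1)$. For $j\le N$, let $X_j=e_j$ be orthonormal and let the $Y_j$ be independent uniform signs. Thus $\norm{M_N}=\sqrt N$, and $Q_N$ is the projection onto the span of $e_1,\dots,e_N$.

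For the next $m>\rho v$ steps, let $X_j=M_N/\sqrt N$ and $Y_j=B_j-\rho v/m$, where the $B_j$ are independent Bernoulli variables of mean $\rho v/m$. All later increments are zero. These $m$ steps add variance at most $\rho v$, in the direction of $M_N$. Hence, with $S=\sum_jB_j$,
\[
  2\gamma_{N+m}\le\frac N\rho+\log(1+v)\le\rho w^2,\qquad Z_{N+m}\ge\frac{|\sqrt N+S-\rho v|}{\sqrt{\rho+1+\rho v}}.
\]
Let $k_\rho$ be the least integer greater than $\rho v+u\sqrt{\rho(\rho+1+\rho v)}-\sqrt N$. Then $k_\rho=\rho(v+u\sqrt{1+v}-w)+O(1)$, and $S=k_\rho$ implies $Z_{N+m}>u\sqrt\rho$. As $m\to\infty$, the law of $S$ tends to the Poisson law of mean $\rho v$. By Stirling's formula,
\[
  \mathsf p\big(\rho,\tfrac12\rho w^2,u\sqrt\rho\big)\ge e^{-\rho v}\frac{(\rho v)^{k_\rho}}{k_\rho!}=\exp\bigg\{-\rho vh\Big(\frac{u\sqrt{1+v}-w}v\Big)+O(\log\rho)\bigg\}.
\]
Since $v$ was arbitrary, this proves the lower bound, using only martingale transforms.

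\emph{Upper bound on the probability.} For $\lambda>0$ and $a\in(0,1]$, let $L^{\lambda,a}$ be the supermartingale of Theorem~\ref{thm:super} with regulariser $a\rho$ and $\eta=\rho^{-1/2}$. As $\rho\to\infty$, its parameters satisfy $\kappa\to1/\phi(\lambda)$ and $c:=1+1/(4\eta a\rho)\to1$.

Suppose that $\gamma_n(\rho)\le\rho w^2/2$ and $Z_n(\rho)>u\sqrt\rho$. Let $\nu$ be the unit vector in the direction of $H_n^{-1}M_n$, and put $k=\norm{\nu}_{H_n}/\sqrt\rho\ge1$. Then
\[
  \ip{\nu}{M_n}=Z_n(\rho)\norm{\nu}_{H_n}\ge\rho uk,\qquad\gamma_n(a\rho)\le\frac{\gamma_n(\rho)}a\le\frac{\rho w^2}{2a}.
\]
Testing the supremum at $\theta=t\nu$ gives
\begin{equation}\label{eq:test}
  \frac1\rho\log L_n^{\lambda,a}\ge tuk-\frac{t^2(k^2-1+a)}{2\kappa}-\frac{\kappa cw^2}{2a},\qquad0\le t\le\lambda.
\end{equation}
Fix $\varepsilon>0$. We will find finitely many pairs $(\lambda,a)$, not depending on $\rho$, with the following property: for all large $\rho$ and every $k\ge1$, one of the pairs makes the right-hand side of \eqref{eq:test} at least $J-2\varepsilon$, for a suitable $t$. Ville's inequality and a union bound then give $\mathsf p\le C_\varepsilon e^{-\rho(J-2\varepsilon)}$, which proves the theorem.

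By \eqref{eq:J}, there is a $\lambda_0\in(0,u)$ with $(u^2-w^2)/(2\phi(\lambda_0))>J-\varepsilon$. For $k\ge u/\lambda_0$, use the pair $(\lambda_0,1)$ and $t=\kappa u/k\le\lambda_0$. The right-hand side of \eqref{eq:test} is then $\kappa(u^2-cw^2)/2$, which exceeds $J-\varepsilon$ for large $\rho$.

For $k\in[1,u/\lambda_0]$, take $t=\lambda$. For each fixed pair, the right-hand side of \eqref{eq:test} converges uniformly on this interval to the continuous function
\[
  f_{\lambda,a}(k)=\lambda uk-\psi(\lambda)(k^2-1+a)-\frac{\lambda^2w^2}{4a\psi(\lambda)}.
\]
By compactness, it suffices to find, for each $k\ge1$, a pair with $f_{\lambda,a}(k)\ge J$. Write $d(\lambda)=2\psi(\lambda)/\lambda$, which tends to infinity with $\lambda$.

If $k=1$, take $\lambda$ large and $a=w/d(\lambda)\le1$. Then $f_{\lambda,a}(1)=\lambda(u-w)\ge J$.

If $k>1$, define, for real $j\in[1,k)$,
\[
  \lambda_j=\log\Big(1+\frac{uk-wj}{k^2-j^2}\Big).
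\]
This is positive and continuous in $j$, and tends to infinity as $j\uparrow k$. Let $j$ be the smallest point of $[1,k)$ with $jd(\lambda_j)\ge w$, and set $\lambda=\lambda_j$ and $a=w/(jd(\lambda))\le1$. Either $j=1$ or, by continuity, $a=1$. In both cases, $1-a+aj^2=j^2$. The definition of $a$ also gives
\[
  \frac{\lambda^2w^2}{4a\psi(\lambda)}=\frac{\lambda wj}2=\lambda wj-aj^2\psi(\lambda).
\]
Therefore
\[
  f_{\lambda,a}(k)=\lambda(uk-wj)-\psi(\lambda)(k^2-j^2)=(k^2-j^2)\,h\Big(\frac{uk-wj}{k^2-j^2}\Big).
\]
With $v=k^2/j^2-1$ and $x=(u\sqrt{1+v}-w)/v$, the last expression is $j^2vh(x/j)$. The ratio $h(x)/x^2=\int_0^1(1-s)(1+sx)^{-1}\,ds$ is decreasing, so $j^2vh(x/j)\ge vh(x)\ge J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constants}]
Fix $v,w>0$ and $t>vh(w)$, and take $u=w\sqrt{1+v}$, $\Gamma=\rho w^2/2$ and $y=\rho t$. If $\sqrt{a_1w^2/2+a_2t}+a_3t<u$, the hypothesis gives $\mathsf p(\rho,\Gamma,u\sqrt\rho)\le Ce^{-\rho t}$ for large $\rho$. This contradicts Theorem~\ref{thm:exponent} and \eqref{eq:J}. Letting $t\downarrow vh(w)$, we conclude that
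\[
  w\sqrt{1+v}\le\sqrt{a_1w^2/2+a_2vh(w)}+a_3vh(w)\qquad\text{for all $v,w>0$.}
\]
Letting $v\downarrow0$ gives $a_1\ge2$. Dividing by $w$ and letting $w\downarrow0$ gives $2(1+v)\le a_1+a_2v$ for all $v$, so $a_2\ge2$.

If $a_1=a_2=2$, the two sides agree at $v=0$. Comparing their derivatives there gives $w/2\le h(w)/w+a_3h(w)$. Since $h(w)=w^2/2-w^3/6+O(w^4)$ as $w\downarrow0$, this forces $a_3\ge1/3$.
\end{proof}

\section{Necessity of the remainder (proof of Theorem~\ref{thm:lil})}\label{app:lil}

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
Fix $\omega>1$. Apply Lemma~\ref{lem:large} with $\alpha'=\omega$, $r=\omega^k$, $\ell=\omega\log k$ and $\lambda=\sqrt{8\log k}$. Its hypothesis holds for all large $k$, and the failure probabilities $k^{-\omega}$ are summable. By Borel--Cantelli, almost surely, for all large $k$ and all $n$ with $\omega^{k-1}<x_n\le\omega^k$,
\[
  Z_n-\sqrt{2\gamma_n}\le b\,(\omega+\omega^2+o(1))\sqrt{\tfrac18\log k}.
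\]
For these $n$, we have $\log k=\log\log\gamma_n+O(1)$. Letting $\omega\downarrow1$ along a sequence proves the upper bound.

For equality, let $X_j=e_j$ be orthonormal. Let the $Y_j$ be independent, each equal to $1$ and to $-1$ with probability $1/(2j)$, and zero otherwise. Put $A_n=\sum_{j\le n}1/j$. The series $\sum_jY_j^2/j$ has finite mean, and so converges almost surely. Hence, almost surely,
\[
  Z_n^2=\sum_{j\le n}\frac{Y_j^2}{\rho+1/j}=\frac1\rho\sum_{j\le n}Y_j^2+O(1),\qquad
  2\gamma_n=\sum_{j\le n}\log\Big(1+\frac1{j\rho}\Big)=\frac{A_n}\rho+O(1).
\]
We use the law of the iterated logarithm of \citet{kolmogorov}. For independent, centred and uniformly bounded summands with partial sums $S_n$ and total variance $s_n^2\to\infty$, it states that $\limsup_nS_n/\sqrt{2s_n^2\log\log s_n^2}=1$ almost surely. The variables $Y_j^2-1/j$ have total variance $A_n+O(1)$, so
\[
  \limsup_{n\to\infty}\frac{\rho\,(Z_n^2-2\gamma_n)}{\sqrt{2A_n\log\log A_n}}=1\quad\text{a.s.}
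\]
The same law gives $Z_n+\sqrt{2\gamma_n}\sim2\sqrt{A_n/\rho}$. Dividing $Z_n^2-2\gamma_n$ by this quantity proves the claim.
\end{proof}

Finally, a single step shows that Theorem~\ref{thm:freedman} is false without the term $\sqrt{\Gamma y/\rho}$. Let $\xi_1$ be zero with probability $1/2$, and otherwise uniform on $\{\pm e_1,\dots,\pm e_d\}$. Take $\rho=1/100$, $\Gamma=25$ and $y=3/4$. Then $\gamma_1\le\tr(Q_1)/(2\rho)=\Gamma$. With probability $1/2>e^{-y}$, we have $Z_1=(\rho+1/(2d))^{-1/2}$, which tends to $10$ as $d\to\infty$. However, $\sqrt{2(\Gamma+y)}+y/(3\sqrt\rho)<9.7$.

\end{document}
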